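# Quantization of Poisson BV Theories and the Centers of Their Factorization Algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Butson and Yoo have attached to every Poisson (that is, possibly non-Lagrangian) BV theory on a manifold $N$ a universal bulk theory on $N\times\mathbb R_{\ge0}$. We give 1) a definition of quantization for every elliptic Poisson BV theory, with an obstruction theory governed to all orders by local polyvector fields, and 2) a construction of boundary and bulk factorization algebras from any quantization. We then prove that the completed bulk observables are the derived center of the boundary observables. The theory need not be topological or holomorphic.

## 1. Introduction

Perturbative quantum field theory, in the form given to it by Costello and Gwilliam [Cos11, CG17, CG21], starts from an action functional and produces a factorization algebra. Many important factorization algebras have no action functional behind them. Enveloping algebras, star products, and the Kac–Moody and $W$-algebras are examples. Their classical limits are the *Poisson BV theories* of Butson and Yoo [BY16]. Each such theory is a boundary condition for a Lagrangian theory in one more dimension, its *universal bulk theory*.

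Rabinovich [Rab21, §1.6] poses the program of extending the Costello–Gwilliam formalism to Poisson BV theories. His guiding example is an associative algebra together with its Hochschild cochains. It suggests that the quantum bulk observables should be the derived center of the quantum boundary observables.

In this paper we carry out the program for all elliptic Poisson BV theories, and we prove the expected relation between bulk and boundary in the same generality.

### 1.1 Statement of Main Results

A Poisson BV theory on $N$ is an elliptic complex $(E,Q)$ with a Maurer–Cartan element $\pi$ in the Lie algebra $\mathrm{Pol}_{loc}$ of local polyvector fields (Definition 2.1). We define its quantizations in Definition 3.3. Write $H^\bullet_\pi$ for the cohomology of $(\mathrm{Pol}_{loc},Q+\{\pi,\cdot\})$.

**Theorem A** (cf. Theorem 3.4). *Every Poisson BV theory has a quantization modulo $\hbar$, unique up to gauge equivalence. The obstruction to extending a quantization by one order in $\hbar$ is a class in $H^2_\pi$. If it vanishes, the equivalence classes of extensions form a torsor for $H^1_\pi$.*

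For a Lagrangian theory, these are Costello's obstruction and deformation groups (Proposition 6.1).

**Theorem B** (cf. Theorem 4.4). *A quantization determines a factorization algebra $\mathcal A$ on $N$ and a factorization algebra of dg algebras $\mathcal B$ acting on $\mathcal A$. Modulo $\hbar$, these are equivalent to the boundary and bulk observables of the classical universal bulk-boundary system.*

The bulk momenta act on $\mathcal A$ as $\hbar$ times derivatives. Let $\widehat{\mathcal B}\supset\mathcal B$ be obtained by dividing the momenta by $\hbar$ and completing (Definition 4.2). This step is needed even when $N$ is a point. The center $\mathfrak Z(\mathcal A)$ is a Hochschild complex built from the filtered prefactorization algebra $\mathcal A$ alone (Definition 5.1).

**Theorem C** (cf. Theorem 5.3). *For every quantization and every open $U\subset N$, the action of the bulk on the boundary induces a quasi-isomorphism of dg algebras*
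$$\widehat{\mathcal B}(U)\longrightarrow \mathfrak Z(\mathcal A)(U).$$
*It is natural in $U$ and takes factorization products to cup products.*

In particular, the center is modeled by an associative algebra in factorization algebras on $N$. This is a form of Deligne's conjecture without local constancy. The examples include non-abelian Chern–Simons theory as the center of the Kac–Moody factorization algebra. They also include the description of BF theory on a half-space of any dimension conjectured in [Rab21, Chapter 5].

Two limitations should be kept in mind. We do not claim that the obstructions always vanish. Also, we quantize the bulk in Hamiltonian form, as an algebra acting on the boundary, and we do not compare this with the heat kernel quantization of [Rab21]. The BF conjecture is proved for the quantization constructed here.

### 1.2 A Sketch of the Method

A quantization ought to be a square-zero differential operator on functionals, with symbol $Q+\pi$. Local symbols cannot in general be composed, since this would multiply delta functions. We use instead smooth symbols which depend on a scale $L$ and are supported within distance $O(L)$ of the diagonal.

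Our analytic result says that the de Rham complex in $L$ of such symbols is quasi-isomorphic to the complex of local symbols. It replaces gauge fixings, heat kernels and counterterms. The bulk is then an algebra of compactly supported differential operators, and an explicit homotopy compares it with the Hochschild complex.

### 1.3 Comparison to Related Work

The classical theory is due to Butson and Yoo [BY16]. Its bulk-boundary correspondence is proved in [Rab22], where a description by Poisson centers is conjectured. Free Poisson BV theories are quantized in [GRW20, Yan26]. For vertex Poisson algebras, an operadic obstruction theory is given in [BN26]. Holomorphic-topological bulk theories are studied in [KZ25, Zen26, GWB26].

Centers of locally constant factorization algebras are well understood [Fra13, Lur17, Tho16], and the model case of Theorem C is Kontsevich's computation of the Hochschild cohomology of a star product [Kon03]. The principle that the bulk is the center of the boundary appears in [KWZ17]. For chiral boundary algebras it is proposed in [CDG20] and tested in [Zen23].

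We borrow several ideas. Scale-dependent interactions and the support conditions on observables come from [Cos11, CG21]. Quantization by a square-zero operator appears in [Kra00, CMR18], and the Weyl algebra description of a topological direction in [GLL17]. Our growth conditions resemble Colombeau's [Col84]. Section A.3 combines the Taylor subtraction of Epstein and Glaser [EG73] with Polchinski's integration of a flow from both ends [Pol84].

### 1.4 Notations and Conventions

- $N$ is a manifold without boundary. We fix a proper embedding in a Euclidean space and measure distances there.
- Vector bundles are complex, graded, and of finite total rank. We write $E^!=E^\vee\otimes\mathrm{Dens}_N$. Koszul signs are often left implicit.
- Spaces of sections carry their usual bornologies. Bounded multilinear maps on compactly supported sections are bounded linear maps on compactly supported sections over the product [CG17, Appendix B]. Quasi-isomorphisms refer to underlying complexes of vector spaces.
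- For complete filtered complexes, Weiss codescent is understood modulo each step of the filtration, as in [CG17].
- We often check quasi-isomorphisms on associated graded complexes. Every filtration so used starts at a finite stage, and is either decreasing and complete or increasing and exhaustive.

### 1.5 Outline of the Paper

Section 2 recalls the classical theory. Sections 3, 4 and 5 prove Theorems A, B and C. Section 6 treats examples. The analysis is in the Appendix, which relies only on the definitions in Sections 2 and 3.1.

## 2. Classical Poisson BV Theories

In this section, we recall the objects of [BY16] in the form in which we use them.

Let $(E,Q)$ be an elliptic complex on $N$. The bundle $G=E\oplus E^!$ inherits a differential, also denoted $Q$, which preserves its natural pairing. We use ellipticity only through the following fact [AB67]: there is a properly supported pseudodifferential operator $P$ of degree $-1$ on $G$, preserving both summands, such that $1-[Q,P]$ has a smooth kernel.

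Write $\varphi$ for sections of $E$ and $\psi$ for sections of $E^!$. A **functional of type $(j,k)$** is a continuous multilinear function of $j$ compactly supported sections $\varphi$ and $k$ compactly supported sections $\psi$, graded symmetric in each group. We identify it with its distributional kernel on $N^{j+k}$.

The pairing lets us contract a $\psi$-argument of a kernel $S$ with a $\varphi$-argument of a kernel $T$. Let $S\circ_rT$ be the sum over all ways of making $r$ such contractions, when this is defined, and put
$$\{S,T\}=S\circ_1T-(-1)^{|S||T|}\,T\circ_1S .$$
This bracket is defined on local functionals, that is, on integrals of polydifferential expressions of locally bounded order. Let $\mathrm{Pol}_{loc}$ be the product of the spaces of local functionals of all types $(j,k)$ with $k\ge1$.

If $T$ has type $(j,k)$, the **weight** of $\hbar^gT$ is
$$\mathrm{wt}(\hbar^gT)=3g+j+2k-3 .$$
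Weights add under the bracket. Only finitely many triples $(g,j,k)$ have a given weight.

**Definition 2.1.** A **Poisson BV theory** on $N$ is an elliptic complex $(E,Q)$ with an element $\pi\in\mathrm{Pol}_{loc}$ of degree one and positive weight such that $Q\pi+\frac12\{\pi,\pi\}=0$.

Positivity excludes only the types $(0,1)$ and $(1,1)$. The terms with $k=1$ give an $L_\infty$ structure, and those with $k\geq 2$ give a homotopy Poisson structure.

The **universal bulk-boundary system** has as fields the sections of $G\boxtimes\Lambda^\bullet T^*\mathbb R_{\ge0}$. Its action is $\int\langle\psi,(d_t+Q)\varphi\rangle+\int_{\mathbb R_{\geq 0}}\pi(\varphi,\psi)$, and its boundary condition is that $\psi$ pull back to zero at $t=0$.

Let $\mathcal B^{cl}(U)$ be the product, over all $j,k\ge0$, of the spaces of functionals of type $(j,k)$ with kernel compactly supported in $U^{j+k}$. Its differential is $Q+\{\pi,\cdot\}$. Let $\mathcal A^{cl}(U)$ be its quotient by the terms with $k\ge1$.

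These are the classical bulk and boundary observables. Indeed, let $I\subset\mathbb R_{\geq 0}$ be a relatively open interval. By the Poincaré lemma, restriction to $t$-independent fields is a quasi-isomorphism from the classical observables of [Rab21] on $U\times I$ to $\mathcal B^{cl}(U)$ if $0\notin I$, and to $\mathcal A^{cl}(U)$ if $0\in I$.

*Remark 2.2.* Near its boundary, every bulk-boundary system of [Rab21] whose boundary condition is an elliptic complex has this form. Take $E$ to be the boundary condition. A Lagrangian complement identifies the boundary fields with $G$, and the Hamiltonian of their cyclic $L_\infty$ structure vanishes on $E$. Its part of type $(1,1)$ gives $Q$, and the rest is $\pi$. ◊

## 3. Quantum Poisson BV Theories

In this section, we define quantizations and prove Theorem A.

### 3.1 Spaces of Functionals

A **motion** is a first-order differential operator $X$ on $E$ of degree zero with scalar principal symbol. It acts on $E^!$ by minus its transpose. It acts on sections over $N^n$ by the sum of its actions in the $n$ variables.

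A **family** of functionals in $n$ arguments consists, for each relatively compact open $O\subset N$, of kernels $T_L$ on $O^n$ depending smoothly on $L\in(0,L_O)$. These must agree on overlaps for small $L$. We identify two families if they agree on each $O^n$ for small $L$.

**Definition 3.1.** A family $T$ is **quasi-local** if for every $O$, after shrinking $L_O$, there are $c,M,s$ such that:

1. Every point $(x_1,\dots,x_n)$ in the support of $T_L$ has diameter at most $cL$.
2. For every operator $Y=(L\partial_L)^aX_1\cdots X_r$, where the $X_i$ are motions, there is a constant $C_Y$ with
$$|(YT_L)(f)|\le C_Y\,L^{-M}\|f\|_{C^s}$$
for all test sections $f$ on $O^n$.

A quasi-local family is **regular** if its kernels are smooth and, for every $O$ and $m$, there is $M_m$ such that $\|YT_L\|_{C^m(O^n)}=O(L^{-M_m})$ for every such $Y$.

The exponents are not allowed to depend on $Y$. Thus differentiation along the diagonal costs no powers of $L$.

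Let $\mathrm{Pol}_{ql}$ be the product, over types with $k\ge1$, of the spaces of expressions $T'+\frac{dL}LT''$ with $T'$ and $T''$ quasi-local. Its differential is $\delta=Q+d_L$. Define $\mathrm{Pol}_{reg}$ in the same way from regular families. The following is our renormalization theorem. It is proved in the Appendix.

**Theorem 3.2.**

1. *The bracket $\{\cdot,\cdot\}$ makes $\mathrm{Pol}_{ql}$ a dg Lie algebra. It contains $\mathrm{Pol}_{loc}$ (as constant families) and $\mathrm{Pol}_{reg}$ as dg Lie subalgebras. All the operations $\circ_r$ with $r\ge1$ are defined on $\mathrm{Pol}_{reg}$ and preserve it.*
2. *The inclusions*
$$\mathrm{Pol}_{loc}\longrightarrow\mathrm{Pol}_{ql}\longleftarrow\mathrm{Pol}_{reg}$$
*are quasi-isomorphisms in each type $(j,k)$.*

### 3.2 The Quantum Master Equation

Let $S^j(U)$ be the space of smooth, compactly supported, graded symmetric sections of $(E^!)^{\boxtimes j}$ over $U^j$. These are the smeared observables of polynomial degree $j$ in $\varphi$.

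We regard a smooth, properly supported kernel $T$ of type $(j,k)$ as a map $S^k\to S^j$, with $k$ **inputs** and $j$ **outputs**. It defines a normal-ordered differential operator $T(\varphi,\partial)$ on $\bigoplus_lS^l$, which selects $k$ factors in all possible ways and applies $T$ to them. Wick's formula reads
$$S(\varphi,\partial)\,T(\varphi,\partial)=\sum_{r\ge0}(S\circ_rT)(\varphi,\partial).\tag{3.1}$$

For $T$ of type $(j,k)$, put $\mathrm{Op}(T)=\hbar^{k-1}T(\varphi,\partial)$. The terms with $r=0$ cancel in a commutator. Hence $[\mathrm{Op}\,S,\mathrm{Op}\,T]=\mathrm{Op}[S,T]_\hbar$, where
$$[S,T]_\hbar=\sum_{r\ge1}\hbar^{r-1}\big(S\circ_rT-(-1)^{|S||T|}\,T\circ_rS\big).$$
So $\mathrm{Pol}_{reg}[[\hbar]]$ is a dg Lie algebra deforming $\mathrm{Pol}_{reg}$. Weights add under its bracket.

**Definition 3.3.** A **quantization** of $(E,Q,\pi)$ consists of:

1. An element $H=\sum_g\hbar^gH_g\in\mathrm{Pol}_{reg}[[\hbar]]$ of degree one and positive weight which solves the **quantum master equation**
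$$\delta H+\tfrac12[H,H]_\hbar=0.\tag{3.2}$$
2. A gauge equivalence between $H_0$ and $\pi$ in the positive-weight part of $\mathrm{Pol}_{ql}$.

Quantizations modulo $\hbar^g$ are defined in the same way.

### 3.3 Obstruction Theory

**Theorem 3.4.** *A quantization modulo $\hbar$ exists, and $H_0$ is unique up to gauge equivalence in $\mathrm{Pol}_{reg}$. A quantization modulo $\hbar^g$, $g\geq 1$, determines a class in $H^2_\pi$ which vanishes if and only if it extends modulo $\hbar^{g+1}$. If extensions exist, then up to gauge transformations trivial modulo $\hbar^g$ they form a torsor for $H^1_\pi$.*

*Proof.* We use the Goldman–Millson theorem in the following form [DR15]. Suppose that two dg Lie algebras are products of pieces of positive weight, and that a morphism between them is a quasi-isomorphism in each weight. Then it induces a bijection on gauge classes of Maurer–Cartan elements. Applying this to both inclusions of Theorem 3.2 proves the first statement.

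The chosen gauge equivalence gives the middle isomorphism in
$$(\mathrm{Pol}_{reg},\delta+\{H_0,\cdot\})\to(\mathrm{Pol}_{ql},\delta+\{H_0,\cdot\})\cong(\mathrm{Pol}_{ql},\delta+\{\pi,\cdot\})\leftarrow(\mathrm{Pol}_{loc},Q+\{\pi,\cdot\}).$$
The brackets with $H_0$ and $\pi$ raise weight, so the outer maps are quasi-isomorphisms by Theorem 3.2. The left-hand complex therefore has cohomology $H_\pi^\bullet$.

Let $H=\sum_{i<g}\hbar^iH_i$ solve (3.2) modulo $\hbar^g$. Let $O_g$ be the coefficient of $\hbar^g$ on the left of (3.2). The Bianchi identity gives $(\delta+\{H_0,\cdot\})O_g=0$. The element $H+\hbar^gH_g$ is a solution modulo $\hbar^{g+1}$ exactly when
$$(\delta+\{H_0,\cdot\})H_g=-O_g.$$
Gauge transformations $\exp(\hbar^gT)$ change $H_g$ by arbitrary coboundaries. The remaining statements follow. ∎

## 4. The Factorization Algebras of Quantum Observables

In this section, we fix a quantization $H=H'+\frac{dL}LH''$ and prove Theorem B. Put
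$$D=Q+\mathrm{Op}(H'),\qquad \nabla=L\partial_L+\mathrm{Op}(H'').$$
Equation (3.2) says that $D^2=0$ and $[\nabla,D]=0$. The operator $D$ is the quantum differential at scale $L$, and $\nabla$ generates the renormalization group flow.

### 4.1 Boundary and Bulk Observables

Let $\mathcal K^{j,k}(U)$ be the space of bounded linear maps $S^k(U)\to S^j(U)$ whose kernels have compact support in $U^{j+k}$. These kernels are smooth in the outputs and may be distributional in the inputs. Put
$$\mathcal S(U)=\prod_{i,j\ge0}\hbar^iS^j(U),\qquad \mathcal W(U)=\prod_{i,j\ge0}\ \bigoplus_{k\ge0}\hbar^i\mathcal K^{j,k}(U).$$
In both spaces, we call $3i+j$ the **level** of a term, and we write $F^n$ for the terms of level at least $n$.

An element $\hbar^iw$ of $\mathcal W(U)$ acts on $\mathcal S(U)$ as $\hbar^iw(\varphi,\partial)$. Formula (3.1) makes $\mathcal W(U)$ an algebra, since only finitely many terms contribute below any given level. The operator $\mathrm{Op}(T)$ raises the level on $\mathcal S$ by $\mathrm{wt}(T)$. The corresponding statement for $\mathcal W$ is as follows.

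**Lemma 4.1.** *Let $T$ be a term of positive weight in $\mathrm{Pol}_{reg}[[\hbar]]$. Let $w$ be a term of level $n$ with $k$ inputs. Every term of $[\mathrm{Op}\,T,w]$ has level at least $n+\mathrm{wt}(T)-k$. Moreover, every such term either has level greater than $n$, or has level $n$ and fewer than $k$ inputs.*

*Proof.* Let $T$ be $\hbar^g$ times a family of type $(j',k')$. A term with $r\ge1$ contractions has level
$$n+3(g+k'-1)+j'-r=n+\mathrm{wt}(T)+k'-r .$$
In $T\circ_rw$ we have $r\le k'$, so the level is at least $n+\mathrm{wt}(T)$.

In $w\circ_rT$ we have $r\le k$, which gives the first bound. We also have $r\le j'$, so the level is at least $n$. Equality forces $g=0$, $k'=1$ and $r=j'$. Positivity of the weight then gives $r\ge2$, and the term has $k-r+1<k$ inputs. ∎

By a **germ** in $\mathcal S(U)$ or $\mathcal W(U)$ we mean a series of the same shape, each of whose components is a germ at $L=0$ of a smooth family of kernels. Each component must be supported in a compact set independent of $L$. This set may depend on the component.

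**Definition 4.2.**

1. The **boundary observables** $\mathcal A(U)$ are the germs $a$ in $\mathcal S(U)$ with $\nabla a=0$. The differential is $D$.
2. The **completed bulk observables** $\widehat{\mathcal B}(U)$ are the germs $w$ in $\mathcal W(U)$ with $[\nabla,w]=0$. The differential is $[D,\cdot]$.
3. The **bulk observables** $\mathcal B(U)\subset\widehat{\mathcal B}(U)$ are those whose terms with $k$ inputs are divisible by $\hbar^k$, for every $k$.

These definitions make sense because every term of $H$ has an input. It can act on $a$, or contribute to a commutator with $w$, only through at least one contraction. By condition (1) of Definition 3.1, it therefore enlarges supports by $O(L)$.

The elements of $\mathcal B(U)$ are power series in $\varphi$, $\hbar$ and $\psi=\hbar\partial$. They form a dg subalgebra by (3.1).

Let $U$ and $U'$ be disjoint, and let $a\in\mathcal A(U)$ and $a'\in\mathcal A(U')$. For small $L$, a given term of $H$ cannot be contracted with given components of both $a$ and $a'$. Hence $D$ and $\nabla$ satisfy the Leibniz rule on the product $aa'$. Multiplication therefore makes $\mathcal A$ a prefactorization algebra.

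Operators with disjoint supports commute. So composition makes $\mathcal B$ and $\widehat{\mathcal B}$ prefactorization algebras of dg algebras. They act on $\mathcal A$ by $(w\cdot a)(L)=w(L)a(L)$, compatibly with the factorization products.

### 4.2 Renormalization Group Flow

**Lemma 4.3.** *There are $\mathbb C[[\hbar]]$-linear isomorphisms of filtered spaces $\mathcal A(U)\cong\mathcal S(U)$ and $\widehat{\mathcal B}(U)\cong\mathcal W(U)$ with the following properties.*

1. *The differentials, the structure maps and the action have bounded components.*
2. *The graded piece $\mathrm{gr}^n\mathcal A(U)$ is naturally $\bigoplus_{3i+j=n}\hbar^iS^j(U)$, with differential $Q$ and the usual products.*
3. *The complex $\mathrm{gr}^n\widehat{\mathcal B}(U)$ has an exhaustive increasing filtration by the number of inputs. Its $k$-th graded piece is naturally $\bigoplus_{3i+j=n}\hbar^i\mathcal K^{j,k}(U)$, with differential $Q$.*
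4. *The subspace $\mathcal B(U)$ corresponds to the terms with $i\ge k$.*

*Proof.* We first cut off $H''$. Choose a partition of unity $\theta_\alpha$ on $U$, and a locally finite family of compact sets $K_\alpha\subset U$ with $K_\alpha$ a neighborhood of the support of $\theta_\alpha$. Let $\chi$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$.

For a component $T$ of $H''$ with $m$ arguments, choose $L_\alpha<1$ so small that $\theta_\alpha(x_1)T_L$ is defined and supported in $K_\alpha^m$ for $L\le L_\alpha$. Replace $T$ by the symmetrization of
$$\sum_\alpha\chi(L/L_\alpha)\,\theta_\alpha(x_1)\,T_L .$$
Call the result $H''_U$. Each of its components is defined for $0<L\le1$ and is properly supported over $U$, uniformly in $L$. It has the same germ as $H''$ over every compact subset of $U$.

Now consider the equations
$$L\partial_La+\mathrm{Op}(H_U'')a=0,\qquad L\partial_Lw+[\mathrm{Op}(H_U''),w]=0 .$$
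Modulo $F^n$, the iterated integrals which solve them terminate. For $a$, this is because $\mathrm{Op}(H_U'')$ raises the level. For $w$, Lemma 4.1 shows that each step produces finitely many terms of level less than $n$, and that no sequence of steps continues forever. So each equation has a unique solution on $(0,1]$ with a given value at a given scale. Each component of the solution stays in a fixed compact set.

Send a value at $L=1$ to the germ of the corresponding solution. This defines maps $\mathcal S(U)\to\mathcal A(U)$ and $\mathcal W(U)\to\widehat{\mathcal B}(U)$. Conversely, modulo $F^n$, an observable solves the cut-off equation for small $L$, and so extends uniquely to $(0,1]$. The two maps are therefore bijective.

Fix $n$ and compact supports for the arguments. Modulo $F^n$, each operation in (1) is computed by flowing from $1$ to one sufficiently small $L$, applying the operation there, and flowing back. Each step is bounded, which proves (1). The terms involving $H$ vanish on the graded pieces in (2) and (3), by the remarks on levels and Lemma 4.1. Finally, the flow preserves the condition $i\ge k$ in both directions, which proves (4). ∎

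By (4), the elements of $\widehat{\mathcal B}(U)$ which lie in $\mathcal B(U)[\hbar^{-1}]$ are dense. This justifies the description of $\widehat{\mathcal B}$ in Section 1.1.

### 4.3 Descent and the Classical Limit

We filter $\mathcal B$ by the level minus the number of inputs. This filtration is complete, and its graded pieces are finite sums of the complexes $(\mathcal K^{j,k},Q)$.

**Theorem 4.4.**

1. *$\mathcal A$, $\mathcal B$ and $\widehat{\mathcal B}$ are factorization algebras without $\hbar$-torsion.*
2. *The pair $(\mathcal B/\hbar,\mathcal A/\hbar)$ is connected to $(\mathcal B^{cl},\mathcal A^{cl})$ by quasi-isomorphisms which respect all products and the action. Modulo $\hbar$, the operation $\hbar^{-1}[\cdot,\cdot]$ on $\mathcal B$ is the bracket $\{\cdot,\cdot\}$.*
3. *Gauge equivalent solutions of (3.2) have quasi-isomorphic observables.*

*Proof.* (1) The absence of torsion follows from Lemma 4.3. By the same lemma, it suffices to check descent for $S^j$ and $\mathcal K^{j,k}$. Before symmetrization, these are $C^\infty(N^m)$-modules of kernels compactly supported in $U^m$. A Weiss cover $\{U_\alpha\}$ of $U$ gives an open cover $\{U_\alpha^m\}$ of $U^m$. A subordinate partition of unity contracts the augmented Čech complex. On graded pieces, the product for a disjoint union is the decomposition of kernels on $(U\sqcup U')^m$ according to which variables lie in $U$, so it is an isomorphism.

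(2) By Lemma 4.3 and (3.1), $\mathcal B(U)/\hbar$ consists of the germs of power series $w$ in $\varphi$ and $\psi$ with $L\partial_Lw+\{H_0'',w\}=0$. Its product is the commutative one, and its differential is $Q+\{H_0',\cdot\}$. The statement about commutators also follows from (3.1).

Let $\Omega\mathcal B^{cl}(U)$ consist of the expressions $w'+\frac{dL}Lw''$, where $w'$ and $w''$ are germs in $\mathcal B^{cl}(U)$. By Lemma A.1, a quasi-local family can be contracted once with any compactly supported distribution. So $\mathrm{Pol}_{ql}$ acts on $\Omega\mathcal B^{cl}$ by derivations. Exponentiating the gauge equivalence of Definition 3.3 gives the isomorphism in
$$\mathcal B/\hbar\longrightarrow(\Omega\mathcal B^{cl},\delta+\{H_0,\cdot\})\cong(\Omega\mathcal B^{cl},\delta+\{\pi,\cdot\})\longleftarrow\mathcal B^{cl}.$$

Filter by $j+2k$. On graded pieces, the right-hand map is a quasi-isomorphism by the Poincaré lemma in $L$. For the left-hand map we also need that $\mathcal K^{j,k}(U)$ is quasi-isomorphic to the space of all compactly supported kernels. Choose a properly supported parametrix $P$ on $U$. Applying $1-[Q,P]$ in each output gives a homotopy inverse to the inclusion, since the homotopies built from $P$ preserve both spaces.

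All these maps preserve the ideal of terms with $k\ge1$. Passing to the quotient gives the comparison of $\mathcal A/\hbar$ with $\mathcal A^{cl}$.

(3) By the Poincaré lemma on graded pieces, $\mathcal A$ includes quasi-isomorphically into the complex of all germs $a'+\frac{dL}La''$ with differential $\delta+\mathrm{Op}(H)$. A gauge transformation $\exp(T)$ induces the isomorphism $\exp(\mathrm{Op}\,T)$ between these larger complexes. It respects products of disjointly supported observables, by the Leibniz rule of Section 4.1. For the bulk, use $\exp[\mathrm{Op}\,T,\cdot]$, which converges by Lemma 4.1. ∎

The pair $(\mathcal B,\mathcal A)$ is our quantum bulk-boundary system. It assigns $\mathcal B(U)$ to $U\times I$ when $0\notin I$, and $\mathcal A(U)$ when $0\in I$. Products along the normal direction are given by composition and by the action.

## 5. The Bulk as the Center of the Boundary

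In this section, we define the center and prove Theorem C.

### 5.1 The Hochschild Complex of a Factorization Algebra

Let $K\subset N$ be compact. A **chain** is a sequence $V_\bullet=(V_0\subset\dots\subset V_p)$ of open subsets of $N$ containing $K$. Its **shells** are the disjoint open sets
$$\Sigma_0=V_0,\qquad\Sigma_i=V_i\setminus\overline{V_{i-1}}\quad(1\le i\le p).$$
A **$p$-cochain** with values in $\mathcal A/F^n$ assigns to each chain a bounded $\mathbb C[[\hbar]]$-multilinear map
$$f(V_\bullet):\mathcal A(\Sigma_0)\times\dots\times\mathcal A(\Sigma_p)\longrightarrow\mathcal A(V_p)/F^n .$$
We require continuity: for some $m$ independent of the chain, $f$ vanishes when the levels of its arguments add up to at least $m$.

The Hochschild differential is $b=\sum_i(-1)^ib_i$, where $b_i$ omits $V_i$ from the chain $V_0\subset\dots\subset V_p$. For $i<p$, it multiplies the arguments $a_i$ and $a_{i+1}$. For $i=p$, it applies the cochain to $a_0,\dots,a_{p-1}$ and multiplies the result by $a_p$. Let $CH_K(\mathcal A,\mathcal A/F^n)$ be the total complex for $b$ and the differential of $\mathcal A$. For fixed $m$, $n$ and total degree, only finitely many $p$ occur.

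Enlarging $K$ leaves fewer chains, so it gives a restriction map on cochains.

**Definition 5.1.** The **center** of $\mathcal A$ is the precosheaf
$$\mathfrak Z(\mathcal A)(U)=\lim_n\ \operatorname*{colim}_{K\subset U}\ CH_K(\mathcal A,\mathcal A/F^n).$$
It is a precosheaf of dg algebras under the cup product, which inserts the value of one cochain into the first argument of another.

*Remark 5.2.* The open sets containing $K$ form a dg category, with morphisms $\mathcal A(V'\setminus\overline V)$ for $V\subset V'$. Its modules are the defects of $\mathcal A$ supported on $K$. The complex $CH_K$ is the bar construction for the derived endomorphisms of the trivial defect.

When $U$ is a ball in $\mathbb R^d$, one may use only concentric balls for $K$ and the $V_i$, since the proof below applies unchanged. For locally constant $\mathcal A$, this is the familiar formula for the $E_d$ center as the derived endomorphisms of $\mathcal A$ over $\int_{S^{d-1}\times\mathbb R}\mathcal A$ [Fra13, Lur17]. ◊

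Let $w\in\widehat{\mathcal B}(U)$. Modulo $F^n$, it has finitely many components, and these are supported over one compact set $K\subset U$. So $w$ defines a map $\mathcal A(V)\to\mathcal A(V)/F^n$ for every open $V\supset K$. These maps form a $0$-cochain $\alpha(w)$. We have $b\,\alpha(w)=0$, because modulo $F^n$ the operator $w$ commutes with multiplication by observables supported outside $K$. We obtain a map of precosheaves of dg algebras
$$\alpha:\widehat{\mathcal B}\longrightarrow\mathfrak Z(\mathcal A).$$
The factorization product of $\widehat{\mathcal B}$ is composition, so $\alpha$ takes it to the cup product.

**Theorem 5.3.** *The map $\alpha$ is a quasi-isomorphism on every open $U\subset N$.*

### 5.2 Proof of Theorem 5.3

We reduce the theorem to a statement about kernels. Fix $j$ and $k$. Let $C_K^p$ consist of the assignments of a bounded linear map
$$f(V_\bullet):S^k(\Sigma_0\sqcup\dots\sqcup\Sigma_p)\longrightarrow S^j(V_p)$$
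to each chain. For $i<p$, the face $b_i$ is restriction. The face $b_p$ projects to the summand with no variable in $\Sigma_p$, applies the cochain, and includes $S^j(V_{p-1})$ in $S^j(V_p)$. A kernel $w$ supported in $K^{j+k}$ defines an element $\iota(w)\in C_K^0$ by restriction to each $V_0$.

**Lemma 5.4.** *The following sequence is exact:*
$$0\to\mathcal K^{j,k}(U)\xrightarrow{\ \iota\ }\operatorname*{colim}_{K\subset U}C_K^0\xrightarrow{\ b\ }\operatorname*{colim}_{K\subset U}C_K^1\xrightarrow{\ b\ }\cdots$$

*Proof.* For a chain $V_\bullet$, put $N(V_\bullet)=N\setminus\bigcup_{i=0}^p\partial V_i$. This is the disjoint union of the shells and the open set $N\setminus\overline{V_p}$. Extend $f(V_\bullet)$ by zero to a vector-valued distribution on $N(V_\bullet)^k$. With this convention, every face map, including the last, is restriction of distributions.

Fix $K\subset U$. For distinct small $r_0,\dots,r_k>0$, let $Y_a$ be the set of points at distance less than $r_a$ from $K$. These sets have pairwise disjoint boundaries and lie in a compact set $K'\subset U$.

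Any $k$ points of $N$ miss at least one of the $k+1$ boundaries. So the sets $(N\setminus\partial Y_a)^k$ cover $N^k$. Choose a subordinate partition of unity $\rho_0,\dots,\rho_k$ consisting of symmetric functions.

For $f\in C^{p+1}_K$ and a chain $V_\bullet$ containing $K'$, define
$$(hf)(V_0,\dots,V_p)=\sum_a\rho_a\,f(Y_a,V_0,\dots,V_p).$$
Each summand is defined on all of $N(V_\bullet)^k$, because $\rho_a$ is supported in $(N\setminus\partial Y_a)^k$. It is supported in $V_p^k$ and takes values in $S^j(V_p)$. Thus $hf\in C^p_{K'}$.

For $f\in C_K^0$, define
$$\varepsilon(f)=\sum_a\rho_a\,f(Y_a).$$
This is a kernel supported in $(K')^{j+k}$, so it belongs to $\mathcal K^{j,k}(U)$.

In $hbf$, the faces which omit $Y_a$ contribute $\sum_a\rho_af(V_\bullet)=f(V_\bullet)$. The other faces contribute $-bhf$ if $f$ has positive Hochschild degree, and $-\iota\varepsilon(f)$ if it has degree zero. So, in $C_{K'}$,
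$$f=hbf+bhf\quad(p>0),\qquad f=hbf+\iota\varepsilon(f)\quad(p=0).$$
Finally, $\varepsilon\iota(w)=w$ for $w$ supported in $K^{j+k}$. These identities give exactness in the colimit. ∎

*Proof of Theorem 5.3.* By Lemma 4.3, a cochain is determined by its values on the spaces $S^l$, and these values can be lifted from $\mathcal A/F^n$ to $\mathcal A/F^{n+1}$. So the tower in Definition 5.1 consists of surjections, as does the tower $\widehat{\mathcal B}(U)/F^n$. It therefore suffices to show that each map
$$\mathrm{gr}^n\widehat{\mathcal B}(U)\longrightarrow\operatorname*{colim}_{K\subset U}CH_K(\mathcal A,\mathrm{gr}^n\mathcal A)\tag{5.1}$$
is a quasi-isomorphism.

Both $\hbar$ and all observables of positive level act by zero on $\mathrm{gr}^n\mathcal A$. Filter the target of (5.1) by the subcomplexes of cochains which vanish on arguments of total polynomial degree greater than $k$. This increasing filtration is exhaustive, by continuity. By Lemma 4.3(2), its $k$-th graded piece is the sum, over $3i+j=n$, of the total complexes of $(\operatorname{colim}_KC_K^\bullet,\,b,\,Q)$.

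Filter the source by the number of inputs, as in Lemma 4.3(3). Let $w$ have level $n$ and at most $k$ inputs. Modulo $F^{n+1}$, it annihilates $F^{k+1}\mathcal A$, and it acts on $\mathrm{gr}^k\mathcal A$ through its component with exactly $k$ inputs. So (5.1) is filtered, and its associated graded map is a sum of the maps $\iota$.

For fixed $j$ and $k$, the double complex $(\operatorname{colim}_KC_K^\bullet,\,b,\,Q)$ is bounded in the $Q$ direction. Lemma 5.4 therefore shows that $\iota$ is a quasi-isomorphism from $(\mathcal K^{j,k}(U),Q)$ to the total complex. ∎

## 6. Examples

In this section, we specialize the general results. They apply to non-linear boundary theories as well, such as those of the Poisson sigma model and its holomorphic-topological analogue [KZ25], once the obstructions vanish. We discuss two classes in which more can be said.

### 6.1 Lagrangian Theories

A classical BV theory with interaction $I$ is a Poisson BV theory. Here $\pi$ is the sum of the inverse $\pi_{0,2}$ of the symplectic pairing and the Hamiltonian vector field of $I$.

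**Proposition 6.1.** *For such a theory, $H^{i+1}_\pi\cong H^i(\mathscr O_{loc,red}(E),\,Q+\{I,\cdot\})$.*

*Proof.* Let $\mathcal L$ be the complex of local functionals of all types $(j,k)\ne(0,0)$, with differential $Q+\{\pi,\cdot\}$. It contains $\mathrm{Pol}_{loc}$, with quotient $\mathscr O_{loc,red}(E)$. We show that $\mathcal L$ is acyclic.

Filter by $j+k$. Each graded piece is a bounded double complex with differentials $Q$ and $\{\pi_{0,2},\cdot\}$. The latter replaces a $\varphi$ by a $\psi$, using a bundle isomorphism. Its commutator with the opposite replacement is multiplication by $j+k$. So it is exact. ∎

### 6.2 Current Algebras

Let $\mathfrak L$ be an elliptic local dg Lie algebra on $N$. Let $\mu$ be a local $2$-cocycle, possibly zero, of the kind used to twist factorization envelopes in [CG17, §3.6]. Take $E^!=\mathfrak L[1]$ and
$$\pi=\tfrac12\int\langle\varphi,[\psi,\psi]\rangle+\tfrac12\,\mu(\psi,\psi).$$

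**Proposition 6.2.** *This theory has a quantization. Its observables are equivalent to those obtained by putting $H=\pi$ in Definition 4.2.*

*Proof.* The functionals with at most one output form Lie subalgebras of the three algebras in Theorem 3.2. On them, $\circ_r=0$ for $r\ge2$. Theorem 3.2 holds type by type, so within these subalgebras $\pi$ is gauge equivalent to a regular $H_0$. This $H_0$ solves (3.2).

By Lemma A.1, a quasi-local family with at most one output takes smooth sections to smooth sections. So $\mathrm{Op}$ is defined for such families without regularity. The argument of Theorem 4.4(3) then applies to the gauge equivalence between $H_0$ and $\pi$. ∎

With $H=\pi$, observables are independent of $L$. We may restrict to those which, at each order in $\psi$, are polynomial in $\varphi$ and $\hbar$, and then set $\hbar=1$. The boundary observables become the twisted factorization envelope $\mathbb U_\mu\mathfrak L(U)=\bigoplus_jS^j(U)$. The bulk observables become
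$$\prod_k\bigoplus_j\mathcal K^{j,k}(U)=C^\bullet\big(\mathfrak L(U),\,\mathbb U_\mu\mathfrak L(U)\big),$$
the continuous Chevalley–Eilenberg cochains. Indeed, in $[D,w]$, the term $\pi\circ_2w$ is the Chevalley–Eilenberg differential of the coefficients, $\pi\circ_1w$ is the action of $\mathfrak L(U)$ on them, and $w\circ_1\pi$ brackets two arguments.

The polynomial version of Definition 5.1 is
$$\mathfrak Z(\mathbb U_\mu\mathfrak L)(U)=\lim_k\ \operatorname*{colim}_{K\subset U}\ CH_K^{\le k}.$$
Here $CH^{\le k}_K$ consists of cochains defined on arguments of total polynomial degree at most $k$, whose values have polynomial degree bounded independently of the chain. In this setting no rescaling of the bulk is needed.

**Theorem 6.3.** *The action of the bulk on the boundary gives a quasi-isomorphism of dg algebras*
$$C^\bullet\big(\mathfrak L(U),\mathbb U_\mu\mathfrak L(U)\big)\longrightarrow\mathfrak Z(\mathbb U_\mu\mathfrak L)(U).$$

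*Proof.* Both sides are limits of towers of surjections indexed by $k$. The kernel at stage $k$ consists of operators with exactly $k$ inputs on the left, and of cochains on arguments of degree exactly $k$ on the right. Filter these kernels increasingly by the number $j$ of outputs. The associated graded map is the map $\iota$ of Lemma 5.4. ∎

**Example 6.4 (BF theory).** Let $\mathfrak g$ be a finite-dimensional Lie algebra. Take $N=\mathbb R^{n-1}$, $\mathfrak L=\Omega_N^\bullet\otimes\mathfrak g$ and $\mu=0$. The universal bulk-boundary system is BF theory on the half-space $\mathbb H^n$ with the $B$ boundary condition.

By Proposition 6.2, it has a quantization whose polynomial boundary observables at $\hbar=1$ are the factorization envelope $\mathcal F_{\mathfrak g,n-1}$. By Theorem 6.3, its bulk observables are the center of $\mathcal F_{\mathfrak g,n-1}$. These are the assertions of the higher-dimensional conjecture in [Rab21, Chapter 5], for our quantization.

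On a ball $U$, the Poincaré lemma identifies the bulk with $C^\bullet(\mathfrak g,\mathcal F_{\mathfrak g,n-1}(U))$. For $n=1$, it is the Clifford algebra $\mathrm{End}(\Lambda^\bullet\mathfrak g)$, with differential the commutator with the Chevalley–Eilenberg differential. ◊

**Example 6.5 (CS/WZW).** Let $N$ be a Riemann surface, and let $\kappa$ be a non-degenerate invariant symmetric pairing on $\mathfrak g$. Take $\mathfrak L=\Omega_N^{0,\bullet}\otimes\mathfrak g$ and $\mu(\alpha,\beta)=\int\kappa(\alpha,\partial\beta)$. The universal bulk-boundary system is Chern–Simons theory with the chiral WZW boundary condition [BY16].

The boundary observables are the Kac–Moody factorization algebra. By Theorem 6.3, the perturbative Chern–Simons observables are its derived center. The Lie algebra $\mathfrak g$ need not be abelian. ◊

## Appendix A. Analysis of Quasi-Local Families

In this appendix, we prove Theorem 3.2. Kernels need not be symmetric here, since the symmetric statements follow by averaging. All estimates are over compact sets and for small $L$. The letter $Y$ denotes an operator as in Definition 3.1.

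### A.1 Contractions

Multiplication by a smooth function of $x_1$ preserves quasi-locality. Using a partition of unity, we may therefore write any quasi-local family as a locally finite sum of **small** ones. By this we mean that on the support, $x_1$ stays in a compact subset of a chart over which the bundles are trivial. For a small family we use the coordinates
$$x=x_1,\qquad v=(x_2-x_1,\dots,x_n-x_1).$$

**Lemma A.1.** *A small quasi-local family with exponents $M,s$ has the form*
$$T_L(f)=\int\langle t_L(x),f(x,\cdot)\rangle\,dx .$$
*Here $t_L(x)$ is a distribution in $v$, supported where $|v|=O(L)$ and smooth in $(L,x)$, and for all $a$ and $\beta$,*
$$|\langle(L\partial_L)^a\partial_x^\beta t_L(x),g\rangle|\le C_{a,\beta}\,L^{-M}\|g\|_{C^s}.\tag{A.1}$$
*Consequently, inserting a smooth section $f$ into all but one of the arguments of a quasi-local family gives a smooth section, with $C^m$ norm at most $CL^{-M}\|f\|_{C^{m+s}}$. This remains true if $f$ depends on further variables.*

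*Proof.* In these coordinates, the derivatives $\partial_x$ are motions. Apply Definition 3.1 to the test sections $e^{-i\zeta\cdot x}g(v)$. For every $r$, the Fourier transform of $T_L$ in $x$ satisfies
$$(1+|\zeta|)^r\,|\langle\hat t_L(\zeta),g\rangle|\le C_r\,L^{-M}(1+|\zeta|)^s\|g\|_{C^s}.$$
The same holds after applying $(L\partial_L)^a$. Since $s$ is independent of $r$, Fourier inversion gives (A.1).

For the last statement, take the free variable to be $x_1$. The resulting section is $x\mapsto\langle t_L(x),f(x+\cdot)\rangle$, and we apply (A.1). ∎

*Proof of Theorem 3.2(1).* Iterated commutators of $Q$ with motions are differential operators of order at most that of $Q$. So $Q$ preserves quasi-local and regular families. So does $L\partial_L$, by definition.

Let $S$ and $T$ be quasi-local, with exponents $(M,s)$ and $(M',s')$. Freeing one argument of each gives two smooth sections, and a single contraction is the integral of their pairing. By Lemma A.1, it is bounded by $CL^{-M-M'}\|f\|_{C^{s+s'}}$.

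Motions preserve the pairing, so they act as derivations of contractions, as does $L\partial_L$. Moreover, $YS$ and $YT$ have the same exponents as $S$ and $T$. This gives condition (2) of Definition 3.1 for the contraction. Condition (1) holds because diameters add. The Jacobi identity and the compatibility with $\delta$ are the usual identities for contractions.

If $S$ and $T$ are regular, then $S\circ_rT$ is an integral of a product of smooth kernels. Its $C^m$ norm is bounded by a constant times the product of their $C^m$ norms. The same Leibniz argument shows that it is regular for $r\ge1$.

Finally, let $\mathcal I^p$ denote the sections vanishing to order $p$ along the small diagonal. Over a compact set, a local functional annihilates some $\mathcal I^p$. Motions preserve $\mathcal I^p$ and preserve locality. A local functional annihilating $\mathcal I^p$ has, after integration by parts, the form
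$$\sum_{|\alpha|<p}\int c_\alpha(x)\,\partial_v^\alpha f(x,0)\,dx$$
in each chart. Hence local functionals are quasi-local, with $M=0$ and $s=p$. ∎

### A.2 Comparison with Regular Families

**Proposition A.2.** *The inclusion $\mathrm{Pol}_{reg}\to\mathrm{Pol}_{ql}$ is a homotopy equivalence in each type.*

*Proof.* Let $P$ be the parametrix of Section 2. Let $\chi$ be a smooth function equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. Put
$$\chi_L(x,y)=\chi(|x-y|^2/L^2),\qquad P_L=\chi_LP,\qquad R=1-[\delta,P_L].$$

We use two estimates. First, diagonal vector fields preserve the functions which vanish to second order on the diagonal. Hence $\|Y\chi_L\|_{C^m}=O(L^{-m})$ for all $Y$.

Second, iterated commutators of $P$ with motions are pseudodifferential operators of order at most that of $P$. So their kernels are distributions of a fixed order. Off the diagonal, their $m$-th derivatives are bounded by a constant times a power of $|x-y|$ depending only on $m$.

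It follows that $P_L$ is quasi-local. It also follows that $(1-\chi_L)P$ is smooth and satisfies the $C^m$ estimates required of a regular family. Now
$$R=(1-[Q,P])+[\delta,(1-\chi_L)P],$$
and $R$ is supported where $|x-y|\le L$. So $R$ is regular.

The operator $R$ commutes with $\delta$, and
$$1-R^{\otimes n}=[\delta,h],\qquad h=\sum_{i=1}^nR^{\otimes(i-1)}\otimes P_L\otimes1^{\otimes(n-i)}.$$
Precomposition with $h$ is built from single contractions, so it preserves quasi-local families. It preserves regular families by Lemma A.1, applied to $P_L$ and $R$, and the Leibniz rule.

If $T$ is quasi-local, then $T\circ R^{\otimes n}$ has the smooth kernel
$$(y_1,\dots,y_n)\longmapsto T\big(R(\cdot,y_1)\otimes\dots\otimes R(\cdot,y_n)\big).$$
Its $C^m$ norm is at most $CL^{-M}\|R\|_{C^{m+s}}^n$. By the Leibniz rule, it is regular. So $T\mapsto T\circ R^{\otimes n}$ is a homotopy inverse to the inclusion. ∎

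### A.3 Comparison with Local Functionals

In each type, $\mathrm{Pol}_{ql}$ is the shifted cone of the cochain map $L\partial_L$ on quasi-local families. The next proposition therefore completes the proof of Theorem 3.2.

**Proposition A.3.** *The operator $L\partial_L$ is surjective on quasi-local families. Its kernel is the space of local functionals.*

*Proof.* A quasi-local family independent of $L$ is supported on the small diagonal. By Lemma A.1, it is locally a finite sum of transverse derivatives with smooth coefficients. So it is local.

For surjectivity, it suffices to treat a small family $T$, since the primitive we construct does not enlarge the support in $x_1$. We may assume that $M\ge1$ is an integer. Put $p=M+s+1$.

Let $g(v)$ vanish to order $p$ at $v=0$. Multiply it by a cutoff at scale $L$ which equals $1$ near the support of $t_L$. The product has $C^s$ norm at most $CL^{p-s}\|g\|_{C^p}$. So (A.1) gives
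$$|\langle(L\partial_L)^a\partial_x^\beta t_L(x),g\rangle|\le CL\,\|g\|_{C^p}.\tag{A.2}$$
The same estimate holds for each family $YT$, because it has the same exponents as $T$.

Let $\Pi f$ be the Taylor polynomial of $f$ in $v$ of degree less than $p$. Write
$$T=T^{loc}+T^{rem},\qquad T^{loc}=T\circ\Pi,\qquad T^{rem}=T\circ(1-\Pi).$$
The family $T^{loc}$ is supported on the small diagonal. We claim that, for every $Y$,
$$|(YT_L^{rem})(f)|\le C_Y\,L\,\|f\|_{C^p}.\tag{A.3}$$

Since $L\partial_L$ commutes with $\Pi$, it suffices to treat a product of motions. Let $Z$ be its transpose, acting on test sections. It preserves $\mathcal I^p$, so
$$(1-\Pi)Z=Z(1-\Pi)+(1-\Pi)Z\,\Pi .$$
The first term contributes $(YT_L)((1-\Pi)f)$. This satisfies (A.3) by (A.2).

For the second term, put $f_\alpha(x)=\partial_v^\alpha f(x,0)$. Then $Z\Pi f$ is a finite sum
$$\sum_{|\alpha|<p}\sum_\beta e_{\alpha\beta}(x,v)\,\partial_x^\beta f_\alpha(x),$$
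with smooth coefficients $e_{\alpha\beta}$ independent of $f$ and $L$. The projection $\Pi$ is linear over functions of $x$. So the second term contributes
$$\sum_{\alpha,\beta}\int\big\langle t_L(x),(1-\Pi)e_{\alpha\beta}(x,\cdot)\big\rangle\,\partial_x^\beta f_\alpha(x)\,dx .$$
By (A.2), each bracket is $O(L)$ together with all its $x$-derivatives. Integrating by parts removes the derivatives from $f_\alpha$ and proves (A.3).

Now fix a small $L_0$ and define
$$S_L=\int_{L_0}^LT^{loc}_\ell\,\frac{d\ell}\ell+\int_0^LT^{rem}_\ell\,\frac{d\ell}\ell .$$
The first integral is supported on the small diagonal. Since $T^{loc}=T-T^{rem}$, it satisfies the estimates of Definition 3.1 with exponents $M$ and $p$. The second integral converges by (A.3) and satisfies the same estimates. Its support has diameter at most $cL$, because it involves only scales $\ell\le L$. Thus $S$ is quasi-local, and $L\partial_LS=T$. ∎
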